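\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Exa}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oF}{\overline{F}}
\newcommand{\oG}{\overline{G}}

\title{Critical random difference equations: a short proof of
null-recurrence and the threshold for transience}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_n=M_nX_{n-1}+Q_n$, where the pairs $(M_n,Q_n)$ are i.i.d.\ with
$M_n>0$ and $Q_n\ge0$, and the random walk $\log(M_1\cdots M_n)$ oscillates.
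We give a short, self-contained proof of the theorem of Alsmeyer and Iksanov
on the null-recurrence of this chain, including existence and uniqueness of
the invariant Radon measure. A one-step identity for Laplace transforms
replaces the theory of the contractive case. The same identity governs
transience. We show that their transience criterion is false with the stated
constant $\kappa$, the mean ladder height, and that the sharp constant is
$\Gamma(1+1/\rho)^{\rho}\kappa$, where $\rho$ is the limit in Spitzer's
condition.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider independent copies $(M_n,Q_n)$, $n\ge1$, of a random vector $(M,Q)$
with components in $\R_+=[0,\infty)$. The random difference equation (RDE)
\[
X_n^x\ =\ M_nX_{n-1}^x+Q_n,\qquad X_0^x=x,
\]
defines a Markov chain, and we abbreviate $X_n:=X_n^0$. Put
$\Pi_n:=M_1\cdots M_n$, $\Pi_0:=1$ and $S_n:=\log\Pi_n$. We always assume that
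\begin{equation}\label{eq:basic}
M>0\ \text{a.s.},\qquad \Prob(Q>0)>0,\qquad
\limsup_{n\to\infty}S_n=-\liminf_{n\to\infty}S_n=\infty\ \text{a.s.}
\end{equation}
The last condition defines the \emph{critical case}. The chain is
\emph{transient} if $X_n^x\to\infty$ a.s.\ for all $x$. It is
\emph{recurrent} if there is a closed set $L\ne\emptyset$ such that, from any
starting point, each open set meeting $L$ is a.s.\ visited infinitely often.
It is \emph{null-recurrent} if, in addition, $L$ has infinite mass under the
invariant Radon measure.

Babillot, Bougerol and Elie \cite{BBE} obtained null-recurrence when $\log M$
is centered and both $|\log M|$ and $\log_+Q$ have a moment of order
$2+\eps$. Alsmeyer and Iksanov \cite{AI} replaced the moment assumptions by a
bound on the conditional tail of $\log Q$ and by \emph{Spitzer's condition}
\begin{equation}\label{eq:Spitzer}
\lim_{n\to\infty}\frac1n\sum_{k=1}^n\Prob(S_k<0)\ =\ \rho\in(0,1).
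\end{equation}
Our aim is a simpler proof of their main results, Theorems 1.1 and 1.3 of
\cite{AI}, the second of which also needs a correction. All references to
\cite{AI} are to the arXiv version of May 2021; we have not consulted the
journal version.

Let $0=\sigma_0<\sigma_1<\ldots$ be the strictly descending ladder epochs of
$(S_n)_{n\ge0}$, and put
\[
\sigma:=\sigma_1=\inf\{n\ge1:S_n<0\},\qquad H:=-S_\sigma,\qquad
\kappa:=\E H\in(0,\infty].
\]
Define $\phi(q):=1-\E(1-q)^\sigma$ for $q\in[0,1]$. Sparre Andersen's
identity \cite[XII.7, Thm.~1]{Feller} states that
\begin{equation}\label{eq:SA}
\phi(q)\ =\ \exp\Bigg(-\sum_{n\ge1}\frac{(1-q)^n}{n}\,\Prob(S_n<0)\Bigg),
\qquad 0<q<1.
\end{equation}
The right-hand side is exactly $q^\rho\ell^<_\rho(1/q)$, where
$\ell^<_\rho(s)=\exp\big(\sum_{n\ge1}n^{-1}(1-1/s)^n(\rho-\Prob(S_n<0))\big)$
is the slowly varying function used in \cite{AI}. For survival functions
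$\oF,\oG$, the quantities
\[
s^*(\oF):=\limsup_{t\to\infty}t\,\phi(\oF(t)),\qquad
s_*(\oG):=\liminf_{t\to\infty}t\,\phi(\oG(t))
\]
are therefore the same as there. The two tail conditions are
\begin{align}
\Prob(\log Q>t\,|\,M)\ &\le\ \oF(t)\quad\text{a.s.\ for all large }t,
\label{eq:upper}\\
\Prob(\log Q>t\,|\,M)\ &\ge\ \oG(t)\quad\text{a.s.\ for all large }t.
\label{eq:lower}
\end{align}

\begin{Theorem}[Alsmeyer and Iksanov]\label{thm:1}
Assume \eqref{eq:basic}, \eqref{eq:Spitzer} and \eqref{eq:upper} with
$s^*(\oF)<\kappa\le\infty$. Then the chain is null-recurrent and has a nonzero
invariant Radon measure, unique up to a constant factor.
\end{Theorem}

The case $s^*(\oF)=0$ is \cite[Thm.~1.1]{AI}, and the case $\kappa<\infty$ is
\cite[Thm.~1.3(a)]{AI}. Parts (b) and (c) of the latter theorem are parts (b)
and (c) below with $\kappa$ in place of $\kappa_\rho$. In that form they are
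false, so we prove the corrected statement.

\begin{Theorem}\label{thm:2}
Assume \eqref{eq:basic}, \eqref{eq:Spitzer} and $\kappa<\infty$, and put
\[
\kappa_\rho\ :=\ \Gamma(1+1/\rho)^\rho\,\kappa\ >\ \kappa .
\]
\begin{itemize}
\item[(a)] If \eqref{eq:upper} holds with $s^*(\oF)<\kappa_\rho$, then the
conclusion of Theorem \ref{thm:1} holds.
\item[(b)] If \eqref{eq:lower} holds with $s_*(\oG)>\kappa_\rho$, then the
chain is transient.
\item[(c)] If \eqref{eq:upper} and \eqref{eq:lower} hold with
$0<s_*(\oG)\le s^*(\oF)<\infty$, then there is
$p_0\in[\kappa_\rho/s^*(\oF),\,\kappa_\rho/s_*(\oG)]$ such that the chain
driven by $(M,Q^p)$ is recurrent for $0\le p<p_0$ and transient for $p>p_0$.
\end{itemize}
\end{Theorem}

\begin{Exa}\label{exa}
Let $\log M=\pm1$ with probability $\frac12$ each, and let $Q$ be independent
of $M$ with $\oF(t)=\Prob(\log Q>t)=\frac34t^{-2}$ for $t\ge1$. Then
$\rho=\frac12$, $\kappa=1$ and $\E z^\sigma=(1-\sqrt{1-z^2})/z$, so that
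$\phi(q)\sim\sqrt{2q}$ as $q\downarrow0$. Thus
$s_*(\oF)=s^*(\oF)=\sqrt{3/2}$ lies between $\kappa$ and
$\kappa_\rho=\sqrt2$. The chain is recurrent, whereas Theorem 1.3(b),(c) and
Corollary 1.4 of \cite{AI} assert transience. Section \ref{sec:exa} checks this
without Theorem \ref{thm:2}. The error is in the proof of
\cite[Lemma~5.1(b)]{AI}, where $1-(t/\zeta)^{1/\rho}$ is rewritten with the
denominator $t^{1/\rho}\zeta^{1/\rho}$ instead of $\zeta^{1/\rho}$.
\end{Exa}

As in \cite{Elie,BBE,AI}, we observe the chain at the epochs $\sigma_n$, and as
in \cite{AI} we estimate its additive term by conditioning on the $M_k$. From
there, \cite{AI} uses a Tauberian theorem, the Goldie--Maller theorem
\cite{GM}, the theory of locally contractive chains due to Benda and to
Peign\'e and Woess \cite{PW}, and above all the classification of the
contractive case by Alsmeyer, Buraczewski and Iksanov \cite[Thm.~3.1]{ABI}.
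That classification rests in turn on a second ladder embedding, further tail
and comparison lemmata, and Kellerer's criterion for constant $M$
\cite[Prop.~4.3]{ABI}. Zerner \cite{Zerner} has another approach to it under
boundedness assumptions on $M$.

None of these results is used here. The main step is the identity
\eqref{eq:drift}, which treats random multipliers directly and gives both
recurrence and transience. It can be read as a stochastic form of Raabe's
test; ratio tests appear in \cite{ABI,Zerner} for deterministic series. The
whole proof of Theorem \ref{thm:1} consists of Sections \ref{sec:background}
and \ref{sec:ladder} and Lemma \ref{lem:tail}. Section \ref{sec:powers} and
Lemmata \ref{lem:rate} and \ref{lem:sharp} serve only Theorem \ref{thm:2}.

\section{Background: a criterion for null-recurrence}\label{sec:background}

The results of this section are essentially known, see
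\cite{BBE,Kellerer,PW}. We prove them so that the argument is complete. The
use of monotonicity is in the spirit of Kellerer \cite{Kellerer}, the
construction of an invariant measure from normalized occupation measures is
classical, and Step 2 below contains Garsia's proof \cite{Garsia} of Hopf's
maximal lemma.

We work on $\R_+$; Remark \ref{rem:line} covers the whole line. Write
$Pf(x):=\E f(Mx+Q)$, and let $C_c^1$ be the space of continuously
differentiable functions on $\R_+$ with compact support.

\begin{Lemma}\label{lem:coupling}
For all $f\in C_c^1$ and $y>0$,
\[
\sum_{n\ge0}\E\sup_{0\le x\le y}|f(X_n^x)-f(X_n)|\ <\ \infty .
\]
\end{Lemma}

\begin{proof}
Put
\[
V(x)\ :=\ \sum_{n\ge0}\E\big(e^{-X_n}-e^{-X_n^x}\big)
\ =\ \sum_{n\ge0}\E\big[e^{-X_n}(1-e^{-\Pi_nx})\big].
\]
Started from an independent copy of $Q$, the chain has at time $n$ the law of
$X_{n+1}$. Hence $\E V(Q)=\sum_n(\E e^{-X_n}-\E e^{-X_{n+1}})\le1$, and $V$ is
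finite at some $x>0$. As $V$ is nondecreasing and $V(2x)\le2V(x)$, it is finite
everywhere. The series in the lemma is at most $V(y)\sup_xe^x|f'(x)|$.
\end{proof}

\begin{Prop}\label{prop:criterion}
If $\sum_{n\ge0}\E e^{-\lambda X_n}=\infty$ for some $\lambda>0$, then the
conclusion of Theorem \ref{thm:1} holds.
\end{Prop}

\begin{proof}
\emph{Step 1: a limit measure.} Since $\Prob(M<1)>0$, there are $a>1$ and $K>0$
with $\delta:=\Prob(aM+Q/K\le1)>0$. Put $U_n:=\sum_{k<n}\Prob(X_k\in\cdot)$ and
$m_n:=U_n[0,K]$. For $y\ge K$ we have
$\delta\,\Prob(X_k\le ay)\le\Prob(X_{k+1}\le y)$ and so, as $X_0=0$,
$\delta\,U_n[0,ay]\le U_n[0,y]$. Consequently
\[
U_n[0,a^jK]\le\delta^{-j}m_n\qquad\text{and}\qquad
\sum_{k<n}\E e^{-\lambda X_k}\le
m_n\Big(1+\sum_{j\ge0}\delta^{-j-1}e^{-\lambda a^jK}\Big).
\]
Thus $m_n\to\infty$, and a subsequence of $U_n/m_n$ converges vaguely to a
Radon measure $\mu$ with $\mu[0,K]\ge1$. Along this subsequence, Lemma
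\ref{lem:coupling} gives
\begin{equation}\label{eq:ratio}
\frac1{m_n}\sum_{k<n}P^kf(x)\ \to\ \mu(f)\qquad
\text{for all }x\ge0,\ f\in C_c^1 .
\end{equation}
If $0\le f\in C_c^1$, then $Pf$ is continuous and nonnegative, and
$U_n(Pf)\le U_n(f)+\sup f$. Dividing by $m_n$ and passing to the limit, we
obtain $\mu P\le\mu$.

\smallskip
\emph{Step 2: uniqueness and invariance.} Let $\nu$ be any Radon measure with
$\nu P\le\nu$, and let $f\in C_c^1$ satisfy $\mu(f)>0$. The functions
$f_n:=\max_{0\le j\le n}\sum_{k<j}P^kf$ are nonnegative and $\nu$-integrable,
and $f_n\le f+Pf_n$ on $\{f_n>0\}$. Therefore
\[
\nu\big(f\one_{\{f_n>0\}}\big)\ \ge\ \nu(f_n)-\nu(Pf_n)\ \ge\ 0 .
\]
By \eqref{eq:ratio}, $\{f_n>0\}\uparrow\R_+$, so $\nu(f)\ge0$. If $h\in C_c^1$
and $\mu(h)=0$, we apply this to $\eps f\pm h$ and let $\eps\downarrow0$ to get
$\nu(h)=0$. Hence $\nu$ is a multiple of $\mu$. In particular, $\mu P=c\mu$
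for some $c\le1$. For $f\ge0$ with $\mu(f)>0$, \eqref{eq:ratio} shows that
$\sum_kc^k\mu(f)=\mu(\sum_kP^kf)=\infty$. So $c=1$.

\smallskip
\emph{Step 3: recurrence.} Let $L$ be the support of $\mu$. Given an open set
meeting $L$, take $0\le f\in C_c^1$ supported in it with $\mu(f)>0$, and put
$N^x:=\sum_{n\ge0}f(X_n^x)$. Then $\E N^0=\infty$ by \eqref{eq:ratio}. Suppose
that $\Prob(N^0<\infty)>0$. By Lemma \ref{lem:coupling}, there are $m,\eps>0$
such that $\Prob(N^x\le m)\ge\eps$ for all $x$ in the support of $f$. The
Markov property yields the contradiction
\[
m\ \ge\ \E\sum_{n\ge0}f(X_n)\one_{\{\sum_{k\ge n}f(X_k)\le m\}}
\ \ge\ \eps\,\E N^0 .
\]
Thus $N^0=\infty$ a.s., and by the same lemma $N^x=\infty$ a.s.\ for all
$x\ge0$.

\smallskip
\emph{Step 4: infinite mass.} Reversing the order of the first $n$ pairs shows
that $X_n$ has the law of $\sum_{k=1}^n\Pi_{k-1}Q_k$. This sum tends to
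$\infty$ a.s., because $\Pi_{k-1}\ge1$ for infinitely many $k$ and the
corresponding $Q_k$ are independent copies of $Q$. If $\mu$ were finite, we
would get $1\le\mu[0,K]=\mu P^n[0,K]\le\mu(\R_+)\,\Prob(X_n\le K)\to0$.
\end{proof}

\begin{Rem}\label{rem:line}
Nothing changes on the state space $\R$. We have
$X_n^x=\Pi_n(x+\sum_{k=1}^n\Pi_{k-1}^{-1}Q_k/M_k)$, and the sum diverges as in
Step 4. So the chain a.s.\ enters $\R_+$, and recurrence and transience extend
to $x<0$. In the situation of Proposition \ref{prop:criterion}, let $\nu$ be
an invariant Radon measure on $\R$, with restrictions $\nu_+$ to $\R_+$ and
$\nu_-$ to $(-\infty,0)$. Then $\nu_+P\le\nu_+$, so $\nu_+$ is invariant by
Step 2, and hence so is $\nu_-$. Thus $\int\Prob(X_n^x\ge0)\,\nu_-(dx)=0$ for
all $n$, which forces $\nu_-=0$.
\end{Rem}

\section{The chain at the ladder epochs}\label{sec:ladder}

The pairs
\[
H_n:=S_{\sigma_{n-1}}-S_{\sigma_n},\qquad
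B_n:=\sum_{k=\sigma_{n-1}+1}^{\sigma_n}e^{S_{\sigma_n}-S_k}Q_k,\qquad n\ge1,
\]
are independent copies of $(H,B)$, where $B:=X_\sigma$. Since
$X_{\sigma_n}=e^{-H_n}X_{\sigma_{n-1}}+B_n$, reversing their order gives
\begin{equation}\label{eq:reverse}
X_{\sigma_n}\ \stackrel{d}{=}\ \sum_{k=1}^ne^{-(H_1+\dots+H_{k-1})}B_k .
\end{equation}
Put
\[
\Sigma(\lambda):=\sum_{n\ge0}\E\exp(-\lambda X_{\sigma_n})
\qquad\text{and}\qquad r(t):=1-\E\exp(-e^{-t}B).
\]
The function $r$ is a smoothed version of the tail of $\log B$.

\begin{Lemma}\label{lem:dichotomy}
Fix $\lambda>0$. If $\Sigma(\lambda)=\infty$, the conclusion of Theorem
\ref{thm:1} holds. If $\Sigma(\lambda)<\infty$, the chain is transient.
\end{Lemma}

\begin{proof}
The first assertion follows from Proposition \ref{prop:criterion}. If
$\Sigma(\lambda)<\infty$, then $X_{\sigma_n}\to\infty$ a.s., and
$X_k^x\ge e^{S_k-S_{\sigma_n}}X_{\sigma_n}\ge X_{\sigma_n}$ for $x\ge0$ and
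$\sigma_n\le k<\sigma_{n+1}$.
\end{proof}

\begin{Prop}\label{prop:drift}
\textup{(a)} If $\limsup_{t\to\infty}t\,r(t)<\kappa\le\infty$, the conclusion of
Theorem \ref{thm:1} holds.

\textup{(b)} If $\liminf_{t\to\infty}t\,r(t)>\kappa$, the chain is transient.
\end{Prop}

\begin{proof}
Let $t>0$, and let $b\in(0,\infty]$ be such that $\E(H\wedge b)<\infty$. Put
\[
Y_n:=t+\sum_{k=1}^n(H_k\wedge b),\qquad
D_n:=\exp\Big(-\sum_{k=1}^ne^{-Y_{k-1}}B_k\Big).
\]
By \eqref{eq:reverse}, $\sum_{n\ge0}\E D_n\le\Sigma(e^{-t})$, with equality if
$b=\infty$. Conditioning on the first $n$ pairs $(H_k,B_k)$, we find
\begin{equation}\label{eq:drift}
\E[Y_{n+1}D_{n+1}]-\E[Y_nD_n]\ =\ \E[\Delta(Y_n)D_n],
\end{equation}
where
\[
\Delta(y)\ :=\ \E\big[(H\wedge b)\exp(-e^{-y}B)\big]-y\,r(y)
\ =\ \E(H\wedge b)-y\,r(y)+o(1)\quad\text{as }y\to\infty .
\]

(a) Choose $b<\infty$ and then $t$ so large that $\Delta\ge0$ on $[t,\infty)$.
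Then $t\le\E[Y_nD_n]\le(t+nb)\,\E D_n$, and so
$\Sigma(e^{-t})\ge\sum_nt/(t+nb)=\infty$.

(b) Choose $b=\infty$, and $\eps,t>0$ such that $\Delta\le-\eps$ on
$[t,\infty)$. Summing \eqref{eq:drift} gives $\eps\,\Sigma(e^{-t})\le t$.

In both cases Lemma \ref{lem:dichotomy} applies.
\end{proof}

\section{A comparison of powers}\label{sec:powers}

The critical exponent in Theorem \ref{thm:2}(c) comes from the following
monotonicity.

\begin{Lemma}\label{lem:powers}
Suppose that $\Prob(t_0<\log Q\le t_1\,|\,M)\ge\delta$ a.s.\ for some real
$t_0<t_1$ and $\delta>0$. Let $0<p<p'$. If the chain driven by $(M,Q^{p'})$ is
recurrent, then so is the chain driven by $(M,Q^p)$.
\end{Lemma}

\begin{proof}
Put $Z:=Q^{p'}$, and pick $\eps\in(0,\frac12)$ with
$\E[Ze^{-Z}|M]\ge2\eps$ a.s. As $Q^p\le1+Z$, we have for $0\le w\le1$
\[
e^{-\eps wQ^p}\ \ge\ e^{-wZ/2}-\eps w\ \ge\
e^{-wZ}+\tfrac w2Ze^{-Z}-\eps w .
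\]
Hence $\E[e^{-\eps wQ^p}|M]\ge\E[e^{-wZ}|M]$. At time $\sigma_n$ the two chains,
started at $0$, equal $\sum_{k\le\sigma_n}w_kQ_k^p$ and
$\sum_{k\le\sigma_n}w_kQ_k^{p'}$ with $w_k=e^{S_{\sigma_n}-S_k}\le1$. Given all
the $M_k$, the summands are independent. So, in obvious notation,
$\Sigma_p(\eps)\ge\Sigma_{p'}(1)$, and Lemma \ref{lem:dichotomy} gives the
claim.
\end{proof}

\section{Tail lemmata}\label{sec:tail}

From now on \eqref{eq:Spitzer} is in force. The function $\phi$ is an increasing
concave homeomorphism of $[0,1]$, and in particular subadditive. By
\eqref{eq:SA}, and because Ces\`aro convergence implies Abel convergence,
\[
\frac{q\,\phi'(q)}{\phi(q)}\ =\ q\sum_{n\ge1}(1-q)^{n-1}\Prob(S_n<0)\ \to\ \rho
\qquad\text{as }q\downarrow0 .
\]
Integration gives, for every $\lambda>0$,
\begin{equation}\label{eq:RV}
\phi(q)=O(q^{\rho/2})\qquad\text{and}\qquad
\phi(\lambda q)\sim\lambda^\rho\phi(q)\qquad\text{as }q\downarrow0 .
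\end{equation}

Using a regular conditional distribution, put
$\chi(t,M):=1-\E[\exp(-e^{-t}Q)|M]$. This is continuous and nonincreasing in
$t$. Conditioning on all the $M_k$ yields
\begin{equation}\label{eq:product}
r(t)\ =\ 1-\E\prod_{k=1}^\sigma\big(1-\chi(t+H+S_k,M_k)\big).
\end{equation}
Let $0<\theta<1$. Since
$1-\exp(-e^{-t}Q)\le\one_{\{\log Q>\theta t\}}+e^{-(1-\theta)t}$, condition
\eqref{eq:upper} implies
\begin{equation}\label{eq:chi}
\chi(t,M)\ \le\ \oF(\theta t)+e^{-(1-\theta)t}\quad
\text{a.s.\ for all large }t .
\end{equation}

\begin{Lemma}\label{lem:tail}
Under \eqref{eq:upper}, $\limsup_{t\to\infty}t\,r(t)\le s^*(\oF)$.
\end{Lemma}

\begin{proof}
As $H+S_k\ge0$ for $k\le\sigma$, \eqref{eq:product} and \eqref{eq:chi} give for
large $t$
\[
r(t)\ \le\ \phi\big(\oF(\theta t)+e^{-(1-\theta)t}\big)\ \le\
\phi(\oF(\theta t))+\phi\big(e^{-(1-\theta)t}\big).
\]
The last term is $o(1/t)$ by \eqref{eq:RV}. Thus
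$\limsup t\,r(t)\le s^*(\oF)/\theta$, and we let $\theta\uparrow1$.
\end{proof}

This suffices for Theorem \ref{thm:1}. The bound is not sharp because it
discards $S_k$, which is of order $t$ on the excursions that matter. For the
rest of this section let $\kappa<\infty$, and put
\[
\alpha:=1/\rho,\qquad \gamma:=\Gamma(1+\alpha)=(\kappa_\rho/\kappa)^\alpha,
\qquad g(t):=\phi^{-1}(\kappa/t)\quad(t>\kappa).
\]
The function $g$ decreases continuously to $0$. By \eqref{eq:RV} it is
regularly varying with index $-\alpha$, that is,
$g(\lambda t)\sim\lambda^{-\alpha}g(t)$, locally uniformly in $\lambda>0$.
Write $S^*:=\max_{0\le k<\sigma}S_k$. The next lemma constructs, by mixing
exponential martingales, a killing probability that lies exactly on the
borderline of Proposition \ref{prop:drift}.

\begin{Lemma}\label{lem:rate}
There are functions $h_t:\R_+\to[0,1]$ such that, as $t\to\infty$,
\begin{itemize}
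\item[(i)] $1-\E\prod_{k=0}^{\sigma-1}(1-h_t(S_k))\sim\kappa/t$;
\item[(ii)] $h_t(x)\sim\gamma\,g(t+x)$ uniformly in $0\le x\le Rt$, for each
$R>0$.
\end{itemize}
Moreover, $\limsup_{t\to\infty}t\,\Prob(S^*>t)\le2\kappa$.
\end{Lemma}

\begin{proof}
Let $T(x):=\inf\{n\ge0:x+S_n<0\}$, so that $T(0)=\sigma$ and $T(x)=0$ for
$x<0$. Let $W$ be a standard exponential variable independent of the walk. Put
\[
u_t(x):=\E e^{-W^\alpha g(t)T(x)}\quad(x\in\R),\qquad
v_t(x):=\E u_t(x+S_1)=\E e^{-W^\alpha g(t)(T(x)-1)}\quad(x\ge0),
\]
and $h_t:=1-u_t/v_t$ on $\R_+$.

(i) By construction,
$u_t(S_{n\wedge\sigma})\prod_{0\le k<n\wedge\sigma}(1-h_t(S_k))$ is a bounded
martingale, and $u_t(S_\sigma)=1$. The left-hand side of (i) therefore equals
\[
1-u_t(0)\ =\ \E\,\phi\big(1-e^{-W^\alpha g(t)}\big)\ \sim\ \phi(g(t))\,\E W
\ =\ \kappa/t .
\]
Here we used \eqref{eq:RV} and dominated convergence, which applies because
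$\phi(1-e^{-\lambda q})\le(1\vee\lambda)\phi(q)$ by concavity.

(ii) For $\lambda,z>0$, \eqref{eq:RV} gives
\[
\E\exp\big(-\lambda g(t)\sigma_{\lfloor zt\rfloor}\big)
\ =\ \big(1-\phi(1-e^{-\lambda g(t)})\big)^{\lfloor zt\rfloor}
\ \to\ e^{-z\kappa\lambda^\rho}.
\]
If $0<z<y/\kappa<z'$, the law of large numbers for the $H_k$ shows that
$\sigma_{\lfloor zt\rfloor}\le T(yt)\le\sigma_{\lfloor z't\rfloor}$ with
probability tending to $1$. Hence
$\E e^{-\lambda g(t)T(yt)}\to e^{-y\lambda^\rho}$ for $y>0$, and trivially for
$y=0$. Conditioning on $W$ and using dominated convergence, we obtain
\begin{align*}
u_t(yt)\ &\to\ \E e^{-yW}=\frac1{1+y},\\
\frac{v_t(yt)-u_t(yt)}{g(t)}
=\E\bigg[\frac{1-e^{-W^\alpha g(t)}}{g(t)}\,
e^{-W^\alpha g(t)(T(yt)-1)}\bigg]
\ &\to\ \E\big[W^\alpha e^{-yW}\big]=\frac{\gamma}{(1+y)^{1+\alpha}} .
\end{align*}
Both left-hand sides are monotone in $y$ and the limits are continuous, so the
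convergence is uniform on $[0,R]$. Since $g(t)\to0$, it follows that
$h_t(yt)\sim\gamma(1+y)^{-\alpha}g(t)\sim\gamma\,g(t+yt)$ uniformly on $[0,R]$.

Finally, the strong Markov property at the first passage above $t$ gives
$1-u_t(0)\ge\Prob(S^*>t)\,(1-u_t(t))$, and $u_t(t)\to\frac12$.
\end{proof}

\begin{Lemma}\label{lem:sharp}
\textup{(a)} If \eqref{eq:upper} holds with $s^*(\oF)<\kappa_\rho$, then
$\limsup_{t\to\infty}t\,r(t)<\kappa$.

\textup{(b)} If \eqref{eq:lower} holds with $s_*(\oG)>\kappa_\rho$, then
$\liminf_{t\to\infty}t\,r(t)>\kappa$.
\end{Lemma}

\begin{proof}
(a) Take $s\in(s^*(\oF),\kappa_\rho)$. For large $t$ we have
$\oF(t)\le g(\kappa t/s)\sim(s/\kappa)^\alpha g(t)$, and
$(s/\kappa)^\alpha<\gamma$. By \eqref{eq:chi} with $\theta$ close to $1$, there
is $c<\gamma$ such that $\chi(t,M)\le c\,g(t)$ a.s.\ for all large $t$. By
continuity in $t$, one exceptional null set serves for all these $t$. As
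$H+S_\sigma=S_0$, \eqref{eq:product} gives
\[
r(t)\ \le\ 1-\E\prod_{k=0}^{\sigma-1}\big(1-c\,g(t+S_k)\big).
\]
Choose $\beta>1$ with $c\beta^\alpha<\gamma$, and fix $R>0$. For large $t$ and
$0\le x\le Rt$, Lemma \ref{lem:rate}(ii) yields
\[
c\,g(t+x)\ \le\ c\,g\big((\beta t+x)/\beta\big)\ \le\ h_{\beta t}(x).
\]
By Lemma \ref{lem:rate}(i), $r(t)\le(1+o(1))\kappa/(\beta t)+\Prob(S^*>Rt)$.
Thus $\limsup t\,r(t)\le\kappa/\beta+2\kappa/R$, and we let $R\to\infty$.

(b) Take $s\in(\kappa_\rho,s_*(\oG))$, so that $\oG(t)\ge g(\kappa t/s)$ for
large $t$. For $0<\theta<1$ and large $t$, \eqref{eq:lower} implies
$\chi(t,M)\ge(1-\exp(-e^{t/\theta-t}))\,\oG(t/\theta)$ a.s. As before, there is
$c>\gamma$ such that a.s.\ $\chi(t,M)\ge c\,g(t)$ for all large $t$, and
\[
r(t)\ \ge\ 1-\E\prod_{k=0}^{\sigma-1}\big(1-c\,g(t+H+S_k)\big).
\]
Choose $\beta\in(0,1)$ with $c\beta^{2\alpha}>\gamma$, and fix $R>0$. For large
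$t$ and $0\le x\le Rt$, we have on the event $\{t+H\le t/\beta\}$
\[
c\,g(t+H+x)\ \ge\ c\,g\big((\beta t+x)/\beta^2\big)\ \ge\ h_{\beta t}(x).
\]
Hence
$r(t)\ge(1+o(1))\kappa/(\beta t)-\Prob(S^*>Rt)-\Prob(t+H>t/\beta)$. The last
probability is $o(1/t)$ because $\E H<\infty$. Thus
$\liminf t\,r(t)\ge\kappa/\beta-2\kappa/R$, and we let $R\to\infty$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:1}}
By Lemma \ref{lem:tail}, $\limsup t\,r(t)\le s^*(\oF)<\kappa$. Apply
Proposition \ref{prop:drift}(a).\qed

\subsection{Proof of Theorem \ref{thm:2}}
Parts (a) and (b) follow from Lemma \ref{lem:sharp} and Proposition
\ref{prop:drift}.

For (c), let $p>0$. Then $Q^p$ satisfies \eqref{eq:upper} and \eqref{eq:lower}
with $\oF(\cdot/p)$ and $\oG(\cdot/p)$, which multiplies $s^*$ and $s_*$ by
$p$. By (a) and (b), the supremum $p_0$ of the exponents giving a recurrent
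chain lies in the stated interval. For $p>p_0$ the chain is transient by Lemma
\ref{lem:dichotomy}. Since $\oG>0$ and $\oF(t)\to0$, there are large $t_0<t_1$
with
\[
\Prob(t_0<\log Q\le t_1\,|\,M)\ \ge\ \oG(t_0)-\oF(t_1)\ >\ 0\quad\text{a.s.}
\]
So Lemma \ref{lem:powers} gives recurrence for $0<p<p_0$. For $p=0$ the
additive term is bounded, and Theorem \ref{thm:1} applies.\qed

\subsection{A direct check of Example \ref{exa}}\label{sec:exa}
For $x>1$ we have
$(1-x^{-2})\cdot\frac12\big(\frac1{x-1}+\frac1{x+1}\big)=\frac1x$. Hence, for
$y>1$,
\[
\frac1{y+S_{n\wedge\sigma}}\prod_{0\le k<n\wedge\sigma}
\big(1-(y+S_k)^{-2}\big),\qquad n\ge0,
\]
is a bounded martingale. As $S_\sigma=-1$, this shows that
$\E\prod_{k=0}^{\sigma-1}(1-(y+S_k)^{-2})=1-1/y$. Take $y=1.1\,t$. Since
$\frac34<1.1^{-2}$, \eqref{eq:chi} gives $\chi(t+x,M)\le(y+x)^{-2}$ for large
$t$ and all $x\ge0$. By \eqref{eq:product}, $t\,r(t)\le1/1.1<1=\kappa$ for large
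$t$, and the chain is null-recurrent by Proposition \ref{prop:drift}(a).\qed

\end{document}
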